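\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\O{{\mathcal O}}
\def\U{{\mathcal U}}
\def\bC{{\mathbb C}}
\def\Ad{\operatorname{Ad}}
\def\id{\operatorname{id}}
\def\auto{\operatorname{Aut}}
\def\lsp{\operatorname{span}}
\def\aee{{\mathfrak A}_E}

\begin{document}

\title{Invertibility of Localized Endomorphisms\\ of Graph Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the criterion of Conti, Hong and Szyma\'nski for a localized
endomorphism of a graph $C^*$-algebra to be an automorphism with localized inverse.
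It rests on a test for membership in the range of the endomorphism, and uses only the defining
relations of the algebra. The same test yields the corresponding criterion for the diagonal.
It also lowers the bound on the level of the inverse, in the case of $\O_n$ from $n^{2(k-1)}$ to
$2n^{k-1}-1$. An example shows that the inverse of a localized automorphism need not be localized.
Finally, we prove without normalizers or groupoids that the restricted Weyl group acts on the
diagonal by automorphisms which eventually commute with the shift.
\end{abstract}

\noindent {\bf MSC 2020}: 46L40, 46L55, 46L05

\vspace{2mm}
\noindent {\bf Keywords}: graph algebra, Cuntz algebra, localized endomorphism, automorphism,
diagonal, restricted Weyl group


\section{Introduction}

The purpose of this note is to simplify the proof of the invertibility criterion for
localized endomorphisms of graph $C^*$-algebras, \cite[Theorem 5.1]{CHS}. We prove that theorem
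in its full generality, for all finite graphs without sinks, and no result of \cite{CHS} is assumed.

Cuntz parametrized the unital endomorphisms $\lambda_u$ of $\O_n$ by unitaries $u$, \cite{Cun2}.
Those for which $u$ lies in one of the matrix algebras making up the core are called localized.
Conti and Pinzari studied them in connection with index theory, by means of a decreasing
sequence of finite dimensional spaces $\Xi_l$, \cite{CP}. For unitaries normalizing the diagonal,
Szyma\'nski expressed invertibility of $\lambda_u$ as nilpotency of a ring $A_u$ of linear maps, \cite{Szy}.
Conti and Szyma\'nski combined the two approaches into a criterion for all localized endomorphisms
of $\O_n$, \cite[Theorem 3.2]{CS}. Conti, Hong and Szyma\'nski then extended it to graph
algebras, \cite{CHS}. For permutative endomorphisms there is also a formulation in terms of
synchronizing labelled graphs, \cite{AJS}.

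In both \cite{CS} and \cite{CHS}, the inverse is obtained by following sequences of conjugates
$\Ad(u_m^*)(b)$ through the successive shifts of $u$ and showing that they stabilize. This is done first for
$b$ one level below $u$, and then for $b=u^*$. For the diagonal, a further induction on the
level is needed. We replace these computations by one observation. An element belongs to the image
under $\lambda_u$ of level $l$ of the core exactly when its matrix coefficients with respect to the partial
isometries $\lambda_u(S_\mu)$, $|\mu|=l$, are combinations of vertex projections.
The conditions on $A_u$ and on $\Xi_l$ thereby become a single inclusion of algebras, and a preimage of $u^*$
can be written down at once.

\medskip
The note is arranged as follows. Section \ref{sectionN} fixes the notation.
Section \ref{sectionC} contains the membership test (Lemma \ref{test}) and the whole proof of the
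criterion (Theorem \ref{main}). The remaining sections are not needed for that proof.

In Section \ref{sectionD}, we use the test to recover the criterion for the diagonal,
\cite[Theorem 5.3]{CHS} (Theorem \ref{diagonal}), and to improve the bound of \cite[Corollary 3.3]{CS}
on the level of the inverse (Proposition \ref{bound}). We also exhibit a localized
automorphism of $\O_2$ whose inverse is not localized (Example \ref{example}). We know of no earlier
example of this kind.

In Section \ref{sectionR}, we give a direct proof of another principal result of \cite{CHS}, the
embedding of the restricted Weyl group, \cite[Theorem 4.13]{CHS} (Theorem \ref{weyl}).
The original proof relies on the description of the partial isometries normalizing the diagonal,
\cite[Theorem 10.1]{HPP}. Later work of Carlsen and Rout, \cite{CR}, and of Komura, \cite{Kom},
goes through groupoids and proves more; in particular, Komura shows that the embedding is onto.
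For the embedding itself, a norm estimate turns out to be enough.


\section{Notation and preliminaries}\label{sectionN}

\subsection{Graphs and their algebras}

Throughout, $E=(E^0,E^1,r,s)$ is a finite directed graph in which every vertex emits an edge.
Our conventions are those of \cite{CHS}, and the standard facts recalled here can be found in \cite{BPRS}.
The algebra $C^*(E)$ is universal for mutually orthogonal projections $P_v$, $v\in E^0$, and
partial isometries $S_e$, $e\in E^1$, satisfying
$$ S_e^*S_f=\delta_{e,f}P_{r(e)}, \qquad P_v=\sum_{s(e)=v}S_eS_e^*. $$
All these generators are non-zero. Let $E^m$ be the set of paths of length $m$. For $\mu\in E^m$ we write
$|\mu|=m$, $S_\mu=S_{\mu_1}\cdots S_{\mu_m}$ and $P_\mu=S_\mu S_\mu^*$, with $S_v=P_v$ for a vertex $v$.
A product of generators $S_e$ whose edges do not form a path is zero. The words $S_\mu S_\nu^*$ span a dense
subspace of $C^*(E)$, and
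\begin{equation}\label{paths}
\sum_{\mu\in E^m}S_\mu S_\mu^*=1, \qquad S_\mu^*S_\nu=\delta_{\mu,\nu}P_{r(\mu)} \quad (\mu,\nu\in E^m).
\end{equation}
Put
$$ \F_E^m=\lsp\{S_\mu S_\nu^*:\mu,\nu\in E^m\}, \qquad \D_E^m=\lsp\{P_\mu:\mu\in E^m\}. $$
These are increasing sequences of finite dimensional unital $C^*$-algebras, and $\F_E^0=\D_E^0$ is
spanned by the vertex projections. The closures of their unions are the core $\F_E$ and the
commutative diagonal $\D_E$. We write $\F_E^\infty=\bigcup_m\F_E^m$. The core is the fixed-point
algebra of the gauge action, given by $\gamma_z(S_e)=zS_e$ for $|z|=1$.

\subsection{Endomorphisms given by unitaries}

Let $B_E$ be the commutant of the vertex projections in $C^*(E)$, and let $\U_E$ be its unitary group.
The shift $\varphi(x)=\sum_e S_exS_e^*$ maps $B_E$ into itself, and $\varphi(x)S_e=S_ex$ for $x\in B_E$.
Hence $\varphi$ is a unital $*$-endomorphism of $B_E$, and
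\begin{equation}\label{shift}
S_\mu S_\nu^*\,\varphi^{|\nu|}(x)=S_\mu xS_\nu^*=\varphi^{|\mu|}(x)\,S_\mu S_\nu^* \qquad (x\in B_E).
\end{equation}

For $u\in\U_E$, universality provides a unital endomorphism $\lambda_u$ of $C^*(E)$ which fixes each
$P_v$ and sends $S_e$ to $uS_e$. Evaluating on generators, we see that
\begin{equation}\label{product}
\lambda_u\lambda_w=\lambda_{\lambda_u(w)u}.
\end{equation}
Put $u_m=u\varphi(u)\cdots\varphi^{m-1}(u)\in\U_E$. Repeated use of $S_eu=\varphi(u)S_e$ gives
$\lambda_u(S_\mu)=u_{|\mu|}S_\mu$, and so
\begin{equation}\label{ad}
\lambda_u(x)=\Ad(u_m)(x):=u_mxu_m^* \qquad (x\in\F_E^m).
\end{equation}
In particular, $\lambda_u$ is isometric on $\F_E^\infty$. The endomorphism $\lambda_u$ is {\em localized} if
$u\in\F_E^\infty$. Then all $u_m$ lie in $\F_E^\infty$, and $\lambda_u$ maps $\F_E^\infty$ into itself.


\section{The invertibility criterion}\label{sectionC}

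Fix $k\geq1$ and $u\in\U_E\cap\F_E^k$. We abbreviate $\lambda=\lambda_u$ and $T_\mu=\lambda(S_\mu)$, so that
$T_e=uS_e$. For $e,f\in E^1$ let
$$ a_{e,f}(x)=T_e^*xT_f=S_e^*u^*xuS_f. $$
This map sends $\F_E^k$ into $\F_E^{k-1}$, and it sends $\D_E^0$ into itself because $u\in\U_E$.
So it induces a linear map on $\F_E^{k-1}/\D_E^0$. Let $A_u$ be the ring generated by these induced maps
(no identity is adjoined). Further, let
$$ \Xi_0=\F_E^{k-1}, \qquad \Xi_{l}=\lsp\{a_{e,f}(x):x\in\Xi_{l-1},\ e,f\in E^1\}. $$
The finite dimensional spaces $\Xi_l$ decrease, so their intersection $\Xi_u$ equals $\Xi_l$ for large $l$.

\begin{lemma}\label{test}
Let $x\in C^*(E)$ and $l\geq0$. Then $x\in\lambda(\F_E^l)$ if and only if
$T_\mu^*xT_\nu\in\D_E^0$ for all $\mu,\nu\in E^l$.
\end{lemma}
\begin{proof}
Recall that $\lambda$ fixes $\D_E^0$ point-wise. If $x=\lambda(y)$ with $y\in\F_E^l$, then
$T_\mu^*xT_\nu=\lambda(S_\mu^*yS_\nu)\in\D_E^0$ by (\ref{paths}). Conversely, suppose all
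$d_{\mu,\nu}=T_\mu^*xT_\nu$ lie in $\D_E^0$. Since $\sum_{\mu\in E^l}T_\mu T_\mu^*=1$, we have
\begin{equation}\label{expansion}
x=\sum_{\mu,\nu\in E^l}T_\mu d_{\mu,\nu}T_\nu^*
 =\lambda\Big(\sum_{\mu,\nu\in E^l}S_\mu d_{\mu,\nu}S_\nu^*\Big),
\end{equation}
and this belongs to $\lambda(\F_E^l)$.
\end{proof}

Conditions (1)--(4) below are those of \cite[Theorem 5.1]{CHS}.

\begin{theorem}\label{main}
For a finite graph $E$ without sinks, $k\geq1$ and $u\in\U_E\cap\F_E^k$, the following statements
are equivalent.
\begin{itemize}
\item[(1)] $\lambda_u$ is an automorphism of $C^*(E)$ and its inverse is localized.
\item[(2)] The sequence $\Ad(u_m^*)(u^*)$, $m\geq1$, is eventually constant.
\item[(3)] $A_u$ is a nilpotent ring.
\item[(4)] $\Xi_u\subseteq\D_E^0$.
\item[(5)] $\F_E^{k-1}\subseteq\lambda_u(\F_E^l)$ for some $l$.
\end{itemize}
\end{theorem}
\begin{proof}
(3) $\Leftrightarrow$ (4) $\Leftrightarrow$ (5): Apart from zero, the products of $l$ of the maps $a_{e,f}$ are
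the maps $x\mapsto T_\mu^*xT_\nu$ with $\mu,\nu\in E^l$. So each of the conditions $A_u^l=0$ and
$\Xi_l\subseteq\D_E^0$ says that all these maps send $\F_E^{k-1}$ into $\D_E^0$. By Lemma \ref{test}, this means
that $\F_E^{k-1}\subseteq\lambda(\F_E^l)$.

(1) $\Rightarrow$ (5): Being localized, $\lambda^{-1}$ maps $\F_E^{k-1}$ into some $\F_E^l$.

(5) $\Rightarrow$ (2): Choose $y_{e,f}\in\F_E^l$ with $\lambda(y_{e,f})=a_{e,f}(u^*)$, and put
$w=\sum_{e,f}S_ey_{e,f}S_f^*\in\F_E^{l+1}$. Then $\lambda(w)=\sum_{e,f}T_eT_e^*u^*T_fT_f^*=u^*$.
By (\ref{ad}), $\Ad(u_m^*)(u^*)=w$ for all $m\geq l+1$.

(2) $\Rightarrow$ (1): The eventual value $w$ lies in $\U_E\cap\F_E^m$ for all large $m$. Hence
$\lambda(w)=\Ad(u_m)(w)=u^*$, and $\lambda\lambda_w=\id$ by (\ref{product}). Then
$\lambda(\lambda_w(u)w)=uu^*=1$. As $\lambda$ is injective on $\F_E^\infty$, we get $\lambda_w(u)w=1$,
that is, $\lambda_w\lambda=\id$.
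\end{proof}

\begin{remark}
Relatives of the expansion (\ref{expansion}) occur in \cite[Lemma 3.1 and Corollary 3.3]{CS} and in the
proof of \cite[Theorem 5.1]{CHS}, where they are applied to the conjugates $\Ad(u_l^*)(x)$.
The simplification comes from applying it to $x$ itself and reading it as a description of $\lambda(\F_E^l)$.
The first two sentences in the proof of (2) $\Rightarrow$ (1) are the argument of those papers. The last two
replace the gauge-invariant uniqueness theorem, from which \cite{CHS} obtains injectivity of $\lambda$.
\end{remark}


\section{The diagonal and the level of the inverse}\label{sectionD}

We keep the notation of Section \ref{sectionC}.

\subsection{The diagonal}

Suppose that $u\D_E^ku^*=\D_E^k$. Then $\D_E^{k-1}$ is invariant under all $a_{e,f}$.
Define $A_u^D$, $\Xi_l^D$ and $\Xi_u^D$ as before, with $\D_E^{k-1}$ in place of $\F_E^{k-1}$.

We use twice below the fact that commuting projections at distance less than $1$ are equal.
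It implies that every projection of $\D_E$ lies in some $\D_E^l$, since it can be approximated by
projections from these algebras.

\begin{theorem}\label{diagonal}
For a finite graph $E$ without sinks and $u\in\U_E\cap\F_E^k$ normalizing $\D_E^k$, the following statements
are equivalent.
\begin{itemize}
\item[(1)] The restriction of $\lambda_u$ to $\D_E$ is an automorphism of $\D_E$.
\item[(2)] $A_u^D$ is a nilpotent ring.
\item[(3)] $\Xi_u^D\subseteq\D_E^0$.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma \ref{test}, each of (2) and (3) says that $\D_E^{k-1}\subseteq\lambda(\F_E^l)$ for some $l$.
This follows from (1), because the preimages in $\D_E$ of the projections $P_\mu$, $\mu\in E^{k-1}$, lie in
some $\D_E^l$.

For the converse, let $\Theta(X)=\lsp\{T_exT_e^*:x\in X,\ e\in E^1\}$ for a subspace $X$.
For $m\geq k$, the algebra $\D_E^m$ is generated by $\D_E^k$ and $\varphi^k(\D_E^{m-k})$, and $u$ commutes
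with the latter by (\ref{shift}). So $u$ normalizes $\D_E^m$, and
$$ \Theta(\D_E^{m-1})=u\D_E^mu^*=\D_E^m \quad (m\geq k), \qquad
   \Theta(\lambda(\D_E^j))=\lambda(\D_E^{j+1}) \quad (j\geq0). $$
Applying the powers of $\Theta$ to $\lambda(\D_E^0)\subseteq\D_E^{k-1}$, we see that $\lambda$ maps $\D_E$
into itself, isometrically by (\ref{ad}). Now assume $\D_E^{k-1}\subseteq\lambda(\F_E^l)$.
Each $x\in\D_E^{k-1}$ commutes with the projections $T_\mu T_\mu^*\in\D_E$, so only terms with $\mu=\nu$ occur
in (\ref{expansion}). Thus $\D_E^{k-1}\subseteq\lambda(\D_E^l)$. Applying $\Theta^j$ gives
$\D_E^{k-1+j}\subseteq\lambda(\D_E^{l+j})$ for all $j$, and (1) follows.
\end{proof}

\subsection{The level of the inverse}

For $\O_n$, Conti and Szyma\'nski bound the level of the inverse by $n^{2(k-1)}$, by counting the dimensions
of the spaces $\Xi_l$, and they ask whether this can be improved, \cite[Corollary 3.3]{CS}.
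Lemma \ref{test} replaces that chain of subspaces by a chain of $C^*$-algebras, and such chains are much shorter.
The resulting bound is $2n^{k-1}-1$ for $\O_n$. It is still exponential in $k$, and we do not claim that it is optimal.

\begin{proposition}\label{bound}
If $u$ satisfies the conditions of Theorem \ref{main}, then $\lambda_u^{-1}=\lambda_w$ with
$w\in\F_E^h$ and $h=2|E^{k-1}|-|E^0|$.
\end{proposition}
\begin{proof}
The $C^*$-algebras $K_l=\F_E^{k-1}\cap\lambda(\F_E^l)$ increase from $K_0=\D_E^0$ to $\F_E^{k-1}$.
By Lemma \ref{test},
$$ K_{l+1}=\{x\in\F_E^{k-1}:a_{e,f}(x)\in K_l \text{ for all } e,f\in E^1\}. $$
So the chain is constant after its first repetition. It therefore increases strictly up to the least $l$ with
$K_l=\F_E^{k-1}$. For this $l$, the proof of Theorem \ref{main} gives $w\in\F_E^{l+1}$.

For $A\cong\bigoplus_iM_{p_i}(\bC)$ put $\rho(A)=\sum_i(2p_i-1)$. Let $A\subseteq B$ be a unital inclusion of
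finite dimensional $C^*$-algebras with multiplicities $m_{ij}$. The summands of $B$ have sizes $\sum_im_{ij}p_i$,
and the matrix $(m_{ij})$ has no zero row or column. Hence
$$ \rho(B)=\sum_{i,j}m_{ij}(2p_i-1)+\sum_j\Big(\sum_im_{ij}-1\Big)\geq\rho(A). $$
Equality forces all row and column sums to be $1$, and then $A=B$.
Now $\rho(\D_E^0)=|E^0|$, and the sizes of the summands of $\F_E^{k-1}$ add up to $|E^{k-1}|$.
Consequently $l\leq\rho(\F_E^{k-1})-\rho(\D_E^0)\leq2|E^{k-1}|-1-|E^0|$.
\end{proof}

\subsection{An example}

The requirement in Theorem \ref{main}(1) that the inverse be localized cannot be omitted.

\begin{example}\label{example}
Let $E$ have one vertex and two edges, so that $C^*(E)=\O_2$. Consider the Pauli matrices
$$ X=S_1S_2^*+S_2S_1^*, \qquad Z=S_1S_1^*-S_2S_2^*, \qquad Y=iXZ $$
in $\F_E^1$. The self-adjoint unitary $J=X\varphi(Z)\in\F_E^2$ anticommutes with $Z$.
Fix $0<t<\pi/2$ and let $u=\exp(-itJ/2)$. Then
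\begin{equation}\label{rotation}
u^*Zu=\exp(itJ)Z=(\cos t)Z+(\sin t)Y\varphi(Z).
\end{equation}
It follows that $a_{2,1}(Z)=i(\sin t)Z$. Hence $A_u$ is not nilpotent, and $\lambda=\lambda_u$ has no localized inverse.

Nevertheless, $\lambda$ is an automorphism. Let $\Phi(x)=u\varphi(x)u^*=\sum_eT_exT_e^*$.
Conjugating (\ref{rotation}) by $u$ and using (\ref{ad}), we find that $Z$ is a fixed point of the map
$$ x\mapsto(\cos t)\lambda(Z)+(\sin t)\lambda(Y)\Phi(x). $$
This map is a strict contraction of $\O_2$ and preserves the closed subspace $\lambda(\O_2)$. So its unique
fixed point $Z$ lies in $\lambda(\O_2)$. Then $J=uJu^*=\lambda(X)\Phi(Z)$ lies in $\lambda(\O_2)$, and so do
$u$ and $S_e=u^*T_e$. Thus $\lambda$ is surjective. It is injective because $\O_2$ is simple, \cite{Cun1}.
\end{example}


\section{The restricted Weyl group}\label{sectionR}

In this section we assume, in addition, that every vertex of $E$ receives an edge and that every loop has an exit.
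We quote one standard result: for a graph without sinks in which every loop has an exit, $\D_E$ is
maximal abelian in $C^*(E)$, \cite[Theorem 5.2]{HPP}.

Let $G$ be the group of automorphisms $\alpha$ of $C^*(E)$ with $\alpha(\D_E)=\D_E$ and $\alpha(\F_E)=\F_E$.
Let $G_0$ be the group of automorphisms fixing $\D_E$ point-wise. If $\alpha\in G_0$, then
$d_e=\alpha(S_e)S_e^*$ commutes with $\D_E$, so $d_e\in\D_E$ and $\alpha(S_e)=d_eS_e$. Thus $\alpha$ commutes with
the gauge action, and $G_0\subseteq G$. The {\em restricted Weyl group} is $G/G_0$.

An automorphism $\theta$ of $\D_E$ {\em eventually commutes with the shift} if
$\theta\varphi^{m+1}=\varphi\theta\varphi^m$ for some $m\geq0$. If this holds for $\theta$ with $m$ and for
$\theta'$ with $m'$, then it holds for $\theta\theta'$ with $m+m'$. So the automorphisms $\theta$ for which both
$\theta$ and $\theta^{-1}$ have this property form a group, denoted $\aee$.

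The first step below condenses the argument of \cite[Proposition 4.4 and Lemma 4.5]{CHS}. It ends as does the proof of
\cite[Theorem 4.2]{CHS}, which is attributed there to R{\o}rdam. The second step replaces the analysis of normalizers
by a comparison of commuting projections, a device used for another purpose in \cite[Proposition 3.5]{CHS}.

\begin{theorem}\label{weyl}
Let $E$ be a finite graph with no sinks, no sources and no loops without exits, and suppose that $\F_E$ has
trivial center. Then $\alpha|_{\D_E}\in\aee$ for every $\alpha\in G$. Restriction to $\D_E$ is thus a
homomorphism $G\to\aee$, and it induces an embedding of $G/G_0$ into $\aee$.
\end{theorem}
\begin{proof}
Let $\alpha\in G$, and now write $T_e=\alpha(S_e)$.

{\em Step 1: $\gamma_z(T_e)=zT_e$.} Put $c_z=\sum_e\gamma_z(T_e)T_e^*$, so that $\gamma_z(T_e)=c_zT_e$.
For $x\in\F_E$, the elements $T_f^*xT_e=\alpha(S_f^*\alpha^{-1}(x)S_e)$ lie in $\F_E$. Hence
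$$ xc_z=\sum_{e,f}\gamma_z(T_fT_f^*xT_e)T_e^*=\sum_{e,f}\gamma_z(T_f)T_f^*xT_eT_e^*=c_zx. $$
As $\D_E$ is maximal abelian, $c_z$ lies in $\D_E$, hence in the center of $\F_E$. So $c_z$ is a scalar,
and $z\mapsto c_z$ is a continuous character, say $c_z=z^d$. The $T_e$ generate $C^*(E)$, so $z^d=1$
implies $\gamma_z=\id$, that is, $z=1$. Therefore $d=\pm1$.

Suppose $d=-1$. Pick an edge $e_v$ with range $v$ for every vertex $v$, and form the isometry $R=\sum_vS_{e_v}$.
Then $R\alpha(R)$ is an isometry in the AF-algebra $\F_E$, hence a unitary, and so $RR^*=1$.
This means that every edge is one of the $e_v$. Then $|E^1|=|E^0|$, every vertex emits exactly one edge, and $E$ has a
loop without an exit. This contradiction shows that $d=1$.

{\em Step 2: the shift.} Approximate $T_e$ by combinations of words and average against $z^{-1}\gamma_z$.
By Step 1, only words $S_\mu S_\nu^*$ with $|\mu|=|\nu|+1$ are needed, and by (\ref{paths}) they can be lengthened to
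a common value of $|\nu|$. So there are $m$ and elements
$y_e\in\lsp\{S_\mu S_\nu^*:\mu\in E^{m+1},\,\nu\in E^m\}$ with $\sum_e\|T_e-y_e\|<1/2$.
Let $p\in\D_E$ be a projection and let $q=\varphi^m(p)$. By (\ref{shift}), $y_eq=\varphi(q)y_e$, and therefore
$$ \alpha\varphi\alpha^{-1}(q)-\varphi(q)=\sum_e\big((T_e-y_e)q-\varphi(q)(T_e-y_e)\big)T_e^*. $$
The right-hand side has norm less than $1$, while the left-hand side is a difference of two projections in $\D_E$.
So it vanishes. Projections span a dense subspace of $\D_E$, whence
$\varphi\alpha^{-1}\varphi^m=\alpha^{-1}\varphi^{m+1}$ on $\D_E$. The same argument applies with $\alpha^{-1}$ in
place of $\alpha$, so $\alpha|_{\D_E}\in\aee$. The kernel of the restriction map is $G_0$ by definition.
\end{proof}


\begin{thebibliography}{99}

\bibitem{AJS} J. E. Avery, R. Johansen and W. Szyma\'nski,
{\em Visualizing automorphisms of graph algebras}, arXiv:1401.4274.

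\bibitem{BPRS} T. Bates, D. Pask, I. Raeburn and W. Szyma\'nski,
{\em The $C^*$-algebras of row-finite graphs}, New York J. Math. {\bf 6} (2000), 307--324.

\bibitem{CR} T. M. Carlsen and J. Rout,
{\em Diagonal-preserving gauge-invariant isomorphisms of graph $C^*$-algebras}, arXiv:1610.00692.

\bibitem{CHS} R. Conti, J. H. Hong and W. Szyma\'nski,
{\em Endomorphisms of graph algebras}, J. Funct. Anal. {\bf 263} (2012), 2529--2554; arXiv:1101.4210.

\bibitem{CP} R. Conti and C. Pinzari,
{\em Remarks on the index of endomorphisms of Cuntz algebras}, J. Funct. Anal. {\bf 142} (1996), 369--405.

\bibitem{CS} R. Conti and W. Szyma\'nski,
{\em Labeled trees and localized automorphisms of the Cuntz algebras},
Trans. Amer. Math. Soc. {\bf 363} (2011), 5847--5870; arXiv:0805.4654.

\bibitem{Cun1} J. Cuntz,
{\em Simple $C^*$-algebras generated by isometries}, Comm. Math. Phys. {\bf 57} (1977), 173--185.

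\bibitem{Cun2} J. Cuntz,
{\em Automorphisms of certain simple $C^*$-algebras}, in Quantum fields---algebras, processes,
Springer, Vienna, 1980, 187--196.

\bibitem{HPP} A. Hopenwasser, J. R. Peters and S. C. Power,
{\em Subalgebras of graph $C^*$-algebras}, New York J. Math. {\bf 11} (2005), 351--386.

\bibitem{Kom} F. Komura,
{\em Weyl groups of groupoid $C^*$-algebras}, arXiv:2409.04906.

\bibitem{Szy} W. Szyma\'nski,
{\em On localized automorphisms of the Cuntz algebras which preserve the diagonal subalgebra},
RIMS K\^oky\^uroku {\bf 1587} (2008), 109--115.

\end{thebibliography}

\end{document}
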